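# Virtual intersection theory on general stacks, and the failure of excision in equivariant cobordism

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $H$ be an *intersection theory* on quasi-projective $k$-schemes in the sense of Kiem and Park [KP, Def. 2.2]. Thus $H$ has projective pushforwards, smooth pullbacks, refined Gysin maps and exterior products. These satisfy the usual compatibilities, the excess intersection and projective bundle formulas, and the following axioms.

- **(EH)** Pullback to a torsor under a vector bundle is bijective.
- **(Exc)** For $Z\subset X$ closed, $H(Z)\to H(X)\to H(X-Z)\to0$ is exact.
- **(DS)** $H(X)=\operatorname{colim}H(Y)$, over projective morphisms $Y\to X$ with $Y$ smooth.

Examples are Chow groups, $K$-theory of coherent sheaves, and algebraic cobordism $\Omega$. The *limit theory* of an algebraic stack $X$ is
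$$\mathcal H_d(X)=\varprojlim_{V\to X}H_{d+\dim(V/X)}(V),$$
where $V\to X$ is smooth, $V$ is quasi-projective, and the transition maps are lci pullbacks. We suppress degrees, and write $\mathcal H^T(X)=\mathcal H([X/T])$.

From now on, **stack** means a quasi-separated algebraic stack, locally of finite type over $k$, with affine stabilizers. The last condition is automatic for Deligne–Mumford (DM) stacks.

### Previous results

Kiem and Park construct virtual classes in $\mathcal H$ for quasi-projective DM stacks, and prove the virtual pullback, cosection localization and torus localization formulas. Their pullbacks are for quasi-projective morphisms of stacks with "good approximations". Their torus formula for stacks holds in a completion of the localized group. They also announce virtual classes for all DM stacks, pullbacks when the target has good approximations, and a more general cosection theorem [KP, Remarks 4.19, 5.9].

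More is known for special theories.

- Khan [Kh, 2026 version] constructs integral virtual classes and pullbacks for derived Artin stacks, in theories represented by motivic spectra.
- Aranha, Khan, Latyntsev, Park and Ravi [A1, A2] prove concentration for Artin stacks, and virtual localization for DM stacks without global resolutions, extending [GP, CKL]. They use $\mathbb Q$-linear oriented motivic theories, in any characteristic. The 2022 version of their work also treats cosections.
- Kiem and Savvas [KS] treat localization in $K$-theory.

The motivic arguments rely on localization triangles. For the limit theory $\Omega^G$, even exactness of the excision sequence in the middle is listed as open by Khan and Ravi [KR, Introduction], who prove it rationally. It was claimed in [HML] with a gap in the proof, and doubted in [Kri].

### New results

Theorems A–C hold for **every** intersection theory $H$, with its own coefficients. They assume no motivic representability, quasi-projectivity, approximations or global resolutions.

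**Theorem A.**

1. Every DM-type morphism of stacks $f:X\to Y$ with a perfect obstruction theory has virtual pullbacks $f^!:\mathcal H(Y')\to\mathcal H(X\times_YY')$ for all $Y'\to Y$. They commute with projective pushforwards, smooth pullbacks and each other. For a compatible triple of obstruction theories, $(gf)^!=f^!g^!$. In particular, a DM stack with a perfect obstruction theory has a class $[X]^{\rm vir}\in\mathcal H(X)$.
2. A cosection $\sigma:Ob_X\to\mathcal O_X$ with zero locus $X(\sigma)$ gives a class $[X]^{\rm vir}_\sigma\in\mathcal H(X(\sigma))$ that pushes forward to $[X]^{\rm vir}$. For a compatible triple $X\to Y\to\operatorname{Spec}k$ and a cosection $\sigma$ on $Y$, we have $f^![Y]^{\rm vir}_\sigma=[X]^{\rm vir}_\sigma$ for the induced cosection on $X$.

**Theorem B.** Let $i:Z\to X$ be a closed immersion of finite type stacks, and $\Sigma$ a set of line bundles on $X$. Suppose that for each geometric point $x$ of $X-Z$, the group $\operatorname{Aut}(x)$ acts trivially on $L_x$ for some $L\in\Sigma$. Then there are $L_1,\dots,L_m\in\Sigma$, independent of $H$, and a map $\psi:\mathcal H(X)\to\mathcal H(Z)$ with
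$$i_*\psi=q^2,\qquad \psi i_*=q^2,\qquad q=\prod_jc_1(L_j).$$
In particular, $i_*$ is bijective after inverting $c_1(\Sigma)$.

For a split torus $T$, let $\mathcal Q$ be the multiplicative set generated by the first Chern classes of the nontrivial characters.

**Theorem C.** Let $T$ act on a finite type DM stack $X$ with separated diagonal, an equivariant perfect obstruction theory, and an invariant cosection $\sigma$ (possibly zero). Let $i:F\to X$ be the fixed substack, as recalled in §6. Then
$$[X]^{\rm vir}_\sigma=i_*\big(\varepsilon(N^{\rm vir})\,[F]^{\rm vir}_\sigma\big)\quad\text{in }\mathcal H^T(X(\sigma))[\mathcal Q^{-1}].$$
The operator $\varepsilon(N^{\rm vir})$ depends only on the virtual normal complex. It equals $e(N_1)/e(N_0)$ whenever $N^{\rm vir}=[N_0\to N_1]$ is a global resolution by bundles with nonzero weights.

Theorem C is stronger than [KP, Thm. 6.8] even for projective varieties. Write $\mathbb P^1=[(\mathbb A^2-0)/\mathbb G_m]$, and let $T=\mathbb G_m$ act on $\mathbb A^2$ with weights $1,2$. The approximations used there have no fixed points, so the completed group in that theorem is zero. Theorem C gives the usual two-point formula.

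Our proofs do not use excision for $\mathcal H$. In fact, the question of [KR] has a negative answer.

**Theorem D.** There are a countable field $k$ of characteristic zero and an abelian surface $Y/k$ with the following property. Let $T=\mathbb G_m$ act trivially on $Y$ and with weight $2$ on $\mathbb A^1$. Then
$$\Omega^T(Y\times0)\to\Omega^T(Y\times\mathbb A^1)\to\Omega^T(Y\times\mathbb G_m)$$
is not exact.

So the word "weak" cannot be removed from [KP, Thm. 3.11], which says that $\mathcal H$ is a weak intersection theory. We do not decide whether excision fails over $\mathbb C$. The proof of Theorem D, in §7, is independent of §§2–6.

## 2. Charts and gluing

A *chart* of $X$ is a smooth morphism $V\to X$ with $V$ affine. The limit defining $\mathcal H(X)$ can be taken over charts. Indeed, by Jouanolou's trick every quasi-projective $V$ has an affine vector bundle torsor $J\to V$, and $H(V)=H(J)$. Different choices, and morphisms $V'\to V$, are compared using the affine schemes $J'\times_VJ$.

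**Lemma 2.1.** Every morphism $S\to Y$ from an affine scheme of finite type to a stack factors through a chart of $Y$.

We use two results.

- [HR, Cor. 1.5]: if $B$ is excellent and $I$-adically complete, and $Y$ is noetherian with affine stabilizers, then $Y(B)=\varprojlim Y(B/I^n)$.
- [AHHR, Thms. 1.1, 2.3]: if moreover $B/I$ is of finite type over $k$ and $\operatorname{Spec}B\to Y$ is formally versal at $S=\operatorname{Spec}B/I$, then $S$ embeds over $Y$ as a closed subscheme of a finite type affine scheme $W$, with $W\to Y$ smooth along $S$.

*Proof.* We build a versal thickening in the manner of Schlessinger. We may assume $Y$ is quasi-compact. Write $S=\operatorname{Spec}A$. For a nilpotent thickening $S'$ of $S$ over $Y$ and an $A$-module $M$, put
$$D(S')=\operatorname{Hom}(L_{S'/Y},M),\qquad E(S')=\operatorname{Ext}^1(L_{S'/Y},M).$$
The group $E(S')$ classifies square-zero extensions of $S'$ by $M$ over $Y$ [Ol, Thm. 1.1]. For $S'\subset S''$ with ideal $J$, transitivity gives an exact sequence
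$$0\to D(S')\to D(S'')\to\operatorname{Hom}(J,M)\to E(S')\to E(S'').\tag{1}$$

Define $S_n=\operatorname{Spec}A_n$ inductively, starting with $S_0=S$. Write
$$\tau_{\ge-1}(L_{S_n/Y}\otimes^LA)\simeq[Q_n\to P_n],$$
with $Q_n$ finite and $P_n$ finite projective. If $h^0$ is projective, take the differential to be zero. The projection to $Q_n[1]$ defines an extension $S_n\subset S_{n+1}$ with ideal $Q_n$.

The map $\operatorname{Hom}(Q_n,M)\to E(S_n)$ is onto, so by (1),
$$E(S_n)\to E(S_{n+1})\ \text{ is zero.}\tag{2}$$
Compare the transitivity triangle of $S_n\to S_{n+1}\to Y$, tensored with $A$, with the triangle $P_n\to[Q_n\to P_n]\to Q_n[1]$. The five lemma gives $h^0(L_{S_{n+1}/Y}\otimes^LA)=P_n$. So for $n\ge1$ the differential is zero, $\operatorname{Hom}(Q_n,M)=E(S_n)$, and $D(S_n)=D(S_{n+1})$.

Let $I$ denote the ideal of $S$. We claim that $Q_n=I^{n+1}$ in $A_{n+1}$. This is clear for $n=0$. For $n\geq1$, let $J=\ker(A_{n+1}\to A_{n-1})$, so that $J=I^n+Q_n$ by induction. Comparing (1) for $S_{n-1}\subset S_n$ and for $S_{n-1}\subset S_{n+1}$ gives
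$$\operatorname{Hom}(J/Q_n,M)=\operatorname{Hom}(J,M)$$
for every $A$-module $M$. Hence $Q_n\subset IJ=I^{n+1}$. The reverse inclusion holds because $I^{n+1}=IQ_{n-1}=0$ in $A_n$.

It follows that $B=\varprojlim A_n$ is a quotient of an adic completion of a polynomial ring surjecting onto $A_1$, and that $B/I^{n+1}=A_n$. Such a ring is excellent [Va]. By [HR] we obtain $\operatorname{Spec}B\to Y$.

To check formal versality at $S$, it suffices to consider nilpotent thickenings $S\subset R'\subset R''$ over $Y$ in which the ideal $M$ of $R'$ is an $A$-module. A $Y$-morphism $R'\to\operatorname{Spec}B$ extending the inclusion of $S$ factors through some $S_n$. The obstruction to extending $R'\to S_{n+1}$ to $R''$ lies in $E(S_{n+1})$ and comes from $E(S_n)$. It vanishes by (2).

Now apply [AHHR], and shrink $W$ to a principal open neighbourhood of $S$ that is smooth over $Y$. ∎

**Lemma 2.2 (gluing).** Let $X\to Y$ be any morphism of stacks, and write $X_V=X\times_YV$. Then $\mathcal H(X)$ is, degree by degree, the group of families $\alpha_V\in\mathcal H(X_V)$, indexed by the charts $V$ of $Y$, that are compatible with *smooth* morphisms of charts.

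*Proof.* Let $U$ be a chart of $X$, let $X'\to X$ be smooth, and let $u:U\to X'$ be an $X$-morphism. Factor $u$ through a chart $W$ of $X'$. Then $U\to W$ is a morphism of charts of $X$, so lci pullback defines $u^*:\mathcal H(X')\to H(U)$. Two factorizations are dominated by a third, by Lemma 2.1 applied to $U\to W\times_{X'}W'$. So $u^*$ is well defined. It is compatible with morphisms of charts $U'\to U$ and with smooth $X$-morphisms $X'\to X''$.

Given a family $(\alpha_V)$ and a chart $U$ of $X$, factor $U\to Y$ through a chart $V$. This gives $u:U\to X_V$, and we put $\alpha_U=u^*\alpha_V$. Two choices $V,V'$ are dominated by a chart of $V\times_YV'$, which is smooth over both. So $\alpha_U$ is well defined, and these classes form an element $\alpha\in\mathcal H(X)$. Taking $u$ to be a chart of $X_V$ shows that $\alpha$ restricts to $\alpha_V$. The formula for $\alpha_U$ is forced, which proves uniqueness. ∎

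Thus maps between the groups of $Y$-stacks can be constructed over the charts of $Y$, provided they commute with smooth pullback. Identities and bijectivity can also be checked there. This applies to projective pushforwards, Chern classes and refined Gysin maps along regular immersions of quasi-projective schemes. It also gives the following facts.

**(a)** Pushforward along a surjective closed immersion is bijective. On schemes this follows from (DS). We therefore ignore nilpotents in closed substacks, and often omit pushforwards along closed immersions from the notation.

**(b)** Call $P\to X$ an *affine bundle* if its base change to each affine scheme $V$ is isomorphic to a vector bundle stack $[E_1/E_0]$. Pullback along an affine bundle is bijective. Indeed, in $H(V)\to\mathcal H([E_1/E_0])\to H(E_1)$, the second map and the composite are bijective by (EH).

**(c)** If $a:X\times\mathbb G_m\to X$ is an action, then $a^*=\mathrm{pr}^*$. Indeed, on charts $\mathrm{pr}^*$ is onto by (EH) and (Exc), and Gysin restriction to $1\in\mathbb G_m$ is a left inverse. So this restriction is the inverse of $\mathrm{pr}^*$ for all $X$. It is also a left inverse of $a^*$.

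**Specialization.** Let $t$ be a function on a quasi-projective scheme $M$. The refined Gysin map $H(M)\to H(M_{t=0})$ of $0\in\mathbb A^1$ kills classes from $M_{t=0}$, since $c_1(\mathcal O)=0$. By (Exc) it factors through $H(M_{t\ne0})$. Gluing gives, for every stack $M$ with a function $t$, a map
$$\lambda_t:\mathcal H(M_{t\neq0})\to\mathcal H(M_{t=0}).$$
It has the following properties.

- **(L1)** It commutes with smooth pullbacks and projective pushforwards.
- **(L2)** $\lambda_t\,\mathrm{pr}^*=\mathrm{id}$ for $M=X\times\mathbb A^1$.
- **(L3)** $\lambda_s\lambda_t=\lambda_t\lambda_s$ for two functions $s,t$.

To prove these, pass to a chart, extend the class over the whole scheme by (Exc), and apply the corresponding axiom for Gysin maps.

## 3. Blow-ups and concentration

For $H=\Omega$ the next lemma is due to Vishik [Vi, Lemma 7.9]. Put $K(Z,X)=\ker(H(Z)\to H(X))$.

**Lemma 3.1.** Let $\pi:X'\to X$ be a projective morphism of quasi-projective schemes that is an isomorphism outside a closed subscheme $Z$. Let $E=\pi^{-1}Z$. Then
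$$H(E)\to H(X')\oplus H(Z)\to H(X)\to0$$
is exact. Equivalently, $K(E,X')\to K(Z,X)$ is onto.

*Proof.* Surjectivity on the right and the equivalence of the two statements follow from (Exc). Write $j:E\to X'$, $p:E\to Z$ and $i:Z\to X$.

*Step 1: $X$ and $Z$ are smooth, and $X'$ is the blow-up.* Let $Q=p^*N_{Z/X}/\mathcal O(-1)$. The excess formula gives
$$\pi^*i_*b=j_*(e(Q)p^*b).$$
So for $b\in K(Z,X)$, the class $u(b)=p_*(e(Q)p^*b)$ lies in the image of $K(E,X')$. In particular, $u$ preserves $K(Z,X)$.

The operator $u$ is defined on every subscheme of $Z$, compatibly with closed pushforward and open restriction. Where $N_{Z/X}$ is trivial, $Q$ has a regular section vanishing on a section of $p$, so $u=1$. Stratifying $Z$ and using (Exc) shows that $u-1$ is nilpotent. Hence $u$ is bijective on $K(Z,X)$.

*Step 2: $X$ is smooth, and $X'$ is its blow-up in a smooth $C\subset Z$.* Write $b\in K(Z,X)$ as $p_*e+c$, with $e\in H(E)$ and $c\in H(C)$. By Step 1 there is $e_0\in H(\pi^{-1}C)$ with $j_*e_0=j_*e$ and $p_*e_0=-c$. Then $e-e_0\in K(E,X')$ lifts $b$.

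*Step 3: $X$ is smooth.* Components contained in $Z$ contribute nothing to $K(Z,X)$. On the others, by Hironaka, $X'$ is dominated by a sequence of blow-ups with smooth centres over $Z$. Apply Step 2 repeatedly.

*Step 4: the general case.* For $Y\to X$ projective, let $P(Y)$ be the cokernel of the first arrow after base change to $Y$. Consider
$$\operatorname*{colim}_{Y\text{ smooth}}P(Y)\to P(X)\to H(X).$$
The composite is bijective by Step 3 and (DS). The first map is onto. Indeed, by (DS), the groups $H(X')$ and $H(Z)$ are generated by classes from smooth $Y$ projective over $X'$ or $Z$. For such $Y$, the projection $Y\times_XX'\to Y$, respectively $Y\times_XZ\to Y$, has a section. So $P(X)=H(X)$. ∎

**Lemma 3.2.** Let $X$ be quasi-projective, and let $L$ be a line bundle that is trivial outside a closed subscheme $Z$. Then $c_1(L)$ kills the kernel and cokernel of $H(Z)\to H(X)$.

*Proof.* For the cokernel, use (Exc). For the kernel, let $X'\subset\mathbb P(L\oplus\mathcal O)$ be the closure of the graph of a trivialization, and let $E$ be the preimage of $Z$. The bundles $L'=L(1)$ and $L''=\mathcal O(1)$ have coordinate sections, whose zero loci in $X'$ lie in $E$.

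For $e\in H(E)$, the class $c_1(L')e$ is the pushforward of the refined intersection of $e$ with the first zero locus. This intersection depends only on the image of $e$ in $H(X')$. So $c_1(L')$ kills $K(E,X')$, and likewise so does $c_1(L'')$. By the formal group law, so does $c_1(L)=c_1(L'\otimes L''^{-1})$. Conclude by Lemma 3.1. ∎

**Proof of Theorem B.** Every nonempty reduced closed substack of $X-Z$ has a nonempty open substack that is a gerbe over an integral scheme [St, Tag 06RC]. Choose $L\in\Sigma$ on which the generic stabilizer acts trivially. After shrinking, the inertia acts trivially, so $L$ descends to the scheme. After shrinking again, $L$ is trivial.

Noetherian induction now gives reduced closed substacks
$$X_{\rm red}=Z_0\supset Z_1\supset\dots\supset Z_m=Z_{\rm red}$$
and bundles $L_j\in\Sigma$ that are trivial on $Z_{j-1}-Z_j$. By Lemma 3.2, the single operator $q=\prod c_1(L_j)$ kills the kernel and cokernel of $H(Z_V)\to H(V)$ for *every* chart $V$ of $X$.

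For $\alpha\in H(V)$, choose $\beta$ with $i_*\beta=q\alpha$, and put $\psi_V(\alpha)=q\beta$. This does not depend on $\beta$. It is therefore additive and commutes with smooth pullback. Moreover $i_*\psi_V=q^2$ and $\psi_Vi_*=q^2$. The maps $\psi_V$ glue by Lemma 2.2. ∎

## 4. Virtual pullbacks

Let $P$ and $Q$ be stacks over $Y$. An *operation* $P\rightsquigarrow Q$ is a family of maps
$$\mathcal H(P\times_YY')\to\mathcal H(Q\times_YY'),\qquad Y'\to Y,$$
that commutes with smooth pullbacks, projective pushforwards and the maps $\lambda$ in the variable $Y'$.

By base change, (L1) and (L3), these three kinds of maps between $Y$-stacks define operations. So do inverses of affine bundle pullbacks. Call a composite of these four kinds *elementary*. By definition, every operation commutes with every elementary one.

A DM-type morphism $f:X\to Y$ has a deformation space $M_f\to Y\times\mathbb A^1$ ([Kre, §5.1], [Man, Thm. 2.31], [AP]). It is flat over $\mathbb A^1$, equals $Y\times\mathbb G_m$ over $t\ne0$, and has the intrinsic normal cone $\mathfrak C_f$ as special fibre. It is a stack in our sense. For a base change $f'$ of $f$, the map $M_{f'}\to M_f\times_YY'$ is a closed immersion. Define the elementary operation
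$$\mathrm{sp}_f=\lambda_t\,\mathrm{pr}^*:\ Y\rightsquigarrow\mathfrak C_f.$$

A perfect obstruction theory $E_f\to\mathbb L_f=\tau_{\ge-1}L_f$ gives closed immersions $\mathfrak C_f\subset\mathfrak N_f\subset\mathfrak E_f$. Here $\mathfrak N_f$ is the normal sheaf and $\pi:\mathfrak E_f\to X$ is a vector bundle stack [BF]. Define
$$f^!=(\pi^*)^{-1}\mathrm{sp}_f:\ Y\rightsquigarrow X.$$
This operation is elementary, which proves the commutation statements of Theorem A(1). By (L1), it is compatible with base change of $f$ and its obstruction theory.

For functoriality and localization we use the double deformation of Kim, Kresch and Pantev [KKP]. Let $X\xrightarrow fY\xrightarrow gZ$ be of DM type. Suppose that $g$ and $gf$ have perfect obstruction theories, and that we are given a map $f^*E_g\to E_{gf}$ lying over $f^*\mathbb L_g\to\mathbb L_{gf}$. Choosing a homotopy for this square gives a linear map
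$$\varphi:\mathfrak E_{gf}\to f^*\mathfrak E_g$$
extending $\mathfrak N_{gf}\to f^*\mathfrak N_g$. Its kernel $\mathfrak K$, the 2-fibre over the zero section, contains $\mathfrak N_f$ as a closed substack. Put
$$\mathfrak W=\{a\in\mathfrak E_{gf},\ b\in f^*\mathfrak C_g,\ s\in\mathbb A^1,\ \text{with an isomorphism }\varphi(a)\cong sb\}.$$
Then $(a,s)$ identifies $\mathfrak W_{s\ne0}$ with $\varphi^{-1}(f^*\mathfrak C_g)\times\mathbb G_m$, which contains $\mathfrak C_{gf}\times\mathbb G_m$. Also $\mathfrak W_{s=0}=\mathfrak K\times_Y\mathfrak C_g$.

**Proposition 4.1.** For $\alpha\in\mathcal H(Z)$,
$$\lambda_s(a^*\mathrm{sp}_{gf}\alpha)=\mathrm{sp}_f\,\mathrm{sp}_g\alpha\quad\text{in }\mathcal H(\mathfrak K\times_Y\mathfrak C_g).$$

*Proof.* Let $s$ be the parameter of $M_g$, and let $h$ be the composite $X\times\mathbb A^1\to Y\times\mathbb A^1\to M_g$. Let $D=M_h$, with parameter $t$. Then
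$$D_{t\ne0}=M_g\times\mathbb G_m,\qquad D_{s\neq0}=M_{gf}\times\mathbb G_m.$$
For closed immersions with ideals $I_Y\subset I_X$, the space $D$ is $\operatorname{Spec}\mathcal O_Z[s,t,I_X/t,I_Y/st]$. The maps $a$ and $b$ below are then given by $I_X/t$ and $I_Y/st$.

*The fibre $t=0$.* This is $\mathfrak C_h$. The normal cone of $Y\times\mathbb A^1\to M_g$ is $\mathfrak C_g\times\mathbb A^1$, and its map to the normal cone of $Y\times\mathbb A^1\to Z\times\mathbb A^1$ is multiplication by $s$. The square
$$\begin{matrix}f^*L_{Y\times\mathbb A^1/Z\times\mathbb A^1}&\to&L_{X\times\mathbb A^1/Z\times\mathbb A^1}\\ \downarrow&&\downarrow\\ f^*L_{Y\times\mathbb A^1/M_g}&\to&L_h\end{matrix}$$
is a homotopy pushout, since both rows have cofibre $L_f$. Hence
$$\mathfrak N_h=\{a\in\mathfrak N_{gf},\ b\in f^*\mathfrak N_g,\ s\in\mathbb A^1,\ \varphi(a)\cong sb\},$$
as in [KKP, Prop. 1]. Since $b$ maps $\mathfrak C_h$ into $f^*\mathfrak C_g$, the cone $\mathfrak C_h$ is a closed substack of $\mathfrak W$.

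*The fibre $s=0$.* Let $h_0:X\to\mathfrak C_g$ be the fibre of $h$. Then $M_{h_0}$ is a closed substack of $D_{s=0}$ with the same locus $t\ne0$. Functoriality gives a map
$$M_{h_0}\to M_f\times_{Y\times\mathbb A^1}M_{Y/\mathfrak C_g}=M_f\times_Y\mathfrak C_g.$$
This is a closed immersion. Indeed, with $\mathfrak E_g$ in place of $\mathfrak C_g$, it is a map of stacks flat over $\mathbb A^1$ that is an isomorphism on every fibre, and $M_{h_0}$ is closed in $M_{X/\mathfrak E_g}$. Over $t\neq0$ the map is scaling by $t^{-1}$ on $\mathfrak C_g\times\mathbb G_m$. Over $t=0$ it is the restriction of $(a,b)$.

Now pull $\alpha$ back to $D_{st\neq0}=Z\times\mathbb G_m^2$, and use (L1) throughout. By the first description, $\lambda_s\lambda_t$ gives the left side of the proposition. By the second description and (c), $\lambda_t\lambda_s$ gives the right side. They agree by (L3). ∎

**Proof of Theorem A(1).** A *compatible triple* is an exact triangle $f^*E_g\to E_{gf}\to E_f$ together with a morphism to the transitivity triangle, inducing the three obstruction theories. For truncated complexes, the third term of the latter triangle is the cone of $\tau_{\geq-1}f^*\mathbb L_g\to\mathbb L_{gf}$, whose truncation is $\mathbb L_f$.

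In this case $\mathfrak K=\mathfrak E_f$. The map $\varphi$ is an affine bundle, because $\operatorname{Ext}^2(E_f|_V,\mathcal O_V)=0$ for affine $V$.

Our choice of homotopy may induce a third arrow $c'$ different from the given arrow $c$ out of $E_f$. This does not change $f^!$. The arrow $(1-u)c+uc'$ also completes the morphism of triangles, so by the five lemma it is an obstruction theory for $f\times\mathbb A^1$. Now apply (b) and specialize to $u=0,1$.

By (b), $\mathrm{sp}_{gf}\alpha=\varphi^*\gamma$ for a unique $\gamma\in\mathcal H(f^*\mathfrak C_g)$. The map $(b,s):\mathfrak W\to f^*\mathfrak C_g\times\mathbb A^1$ is a base change of $\varphi$. On $s\ne0$, (c) gives
$$a^*\varphi^*\gamma=(sb)^*\gamma=b^*\gamma.$$
By (L1) and (L2), Proposition 4.1 therefore reads $b^*\gamma=\mathrm{sp}_f\mathrm{sp}_g\alpha$ on $\mathfrak E_f\times_Y\mathfrak C_g$. Thus $\gamma=f^!\mathrm{sp}_g\alpha$, that is,
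$$\mathrm{sp}_{gf}\alpha=\varphi^*f^!\,\mathrm{sp}_g\alpha\quad\text{in }\mathcal H(\varphi^{-1}f^*\mathfrak C_g).\tag{3}$$
Push this forward to $\mathfrak E_{gf}$. On $\mathfrak E_g$ we have $\mathrm{sp}_g\alpha=\pi^*g^!\alpha$, so $(gf)^!\alpha=f^!g^!\alpha$. ∎

These constructions extend those of [KP]. If $X\subset Z$ with $Z$ smooth over $Y$, then $M_{X/Z}\to M_{X/Y}$ is smooth, so (L1) recovers their specialization map for schemes. Their classes on stacks are determined by smooth pullback to schemes, so they agree with ours by functoriality.

## 5. Cosections

Let $\mathfrak E\to Y$ be a vector bundle stack with a linear function $\sigma:\mathfrak E\to\mathbb A^1$. Put $\mathfrak E(\sigma)=\sigma^{-1}(0)$, and let $Y(\sigma)\subset Y$ be the locus over which $\sigma$ vanishes identically. Write $0^!=(\pi^*)^{-1}$.

**Lemma 5.1.** There is an operation $0^!_\sigma:\mathfrak E(\sigma)\rightsquigarrow Y(\sigma)$ such that:

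1. after pushforward to $Y$, it equals $0^!$ applied to the pushforward to $\mathfrak E$;
2. $0^!_{\sigma\psi}\psi^*=0^!_\sigma$ for every smooth surjective linear map $\psi:\mathfrak E'\to\mathfrak E$ of vector bundle stacks.

*Proof.* We use the formula of [KL] and [KP, Lemma 5.5], replacing the blow-up by a modification that commutes with all base changes.

First let $Y$ be quasi-projective and $\mathfrak E=E$ a vector bundle. Put $Z=Y(\sigma)$. In the projective bundle of quotients $E\to\mathcal O(1)$, let $\widetilde Y$ be the closed subscheme on which $\sigma$ factors through a map $d:\mathcal O(1)\to\mathcal O$. Then $\rho:\widetilde Y\to Y$ is an isomorphism outside $Z$, and $D=\rho^{-1}Z$ is the zero scheme of $d\in\Gamma(\mathcal O(-1))$. Let $E'=\ker(\rho^*E\to\mathcal O(1))$.

Apply Lemma 3.1 to $E'\to E(\sigma)$. It shows that $H(E(\sigma))$ is the pushout of
$$H(E')\leftarrow H(E'|_D)\to H(E|_Z).$$
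Write the inverse in the formal group law as $u\,\kappa(u)$, and let $d^!:H(\widetilde Y)\to H(D)$ be the refined Gysin map. Define $0^!_\sigma$ to be $0_E^!$ on $H(E|_Z)$, and
$$\rho_*\circ\kappa(c_1\mathcal O(-1))\circ d^!\circ0^!_{E'}\quad\text{on }H(E').$$
On classes from $E'|_D$, the map $d^!$ is $c_1\mathcal O(-1)$. The second formula then becomes $\rho_*c_1(\mathcal O(1))0^!_{E'}=\rho_*0^!_{\rho^*E}$, which agrees with the first. So $0^!_\sigma$ is well defined. The same computation, after pushing forward from $D$ to $\widetilde Y$, proves (1).

For a surjection of bundles $\psi:G\to E$, the scheme $\widetilde Y_E$ is closed in $\widetilde Y_G$. The data $\mathcal O(1)$ and $d$ restrict correctly, and $G'$ restricts to $\psi^{-1}E'$. This proves (2).

Both formulas commute with smooth pullback, projective pushforward and refined Gysin maps in the base. By (Exc), they also commute with $\lambda$.

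In general, over a chart of $Y'$ choose a smooth surjective linear map $\psi:E\to\mathfrak E$ from a vector bundle, and use $0^!_{\sigma\psi}\psi^*$. Two choices are dominated by their fibre product over $\mathfrak E$, so they agree by (2) for bundles. The maps glue by Lemma 2.2, and all the assertions can be checked on charts. ∎

**Proof of Theorem A(2).** A cosection is a linear function on $\mathfrak E_X$. By Kiem and Li [KL, Prop. 4.3], the cone $\mathfrak C_X$ lies set-theoretically in $\mathfrak E_X(\sigma)$. (This local statement passes from $\mathbb C$ to $k$ by the Lefschetz principle.) By (a), $\mathrm{sp}(1)$ gives a class $c_X\in\mathcal H(\mathfrak E_X(\sigma))$. Put
$$[X]^{\rm vir}_\sigma=0^!_\sigma c_X.$$
It pushes forward to $[X]^{\rm vir}$ by Lemma 5.1(1). For a compatible triple, equation (3) and Lemma 5.1(2) give
$$f^!0^!_\sigma c_Y=0^!_\sigma f^!c_Y=0^!_{\sigma\varphi}\varphi^*f^!c_Y=0^!_{\sigma\varphi}c_X.\qquad∎$$

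Taking $f$ to be the inclusion of a fibre in a family over a smooth curve gives deformation invariance. Equivariant classes are defined in the same way, using $[X/T]\to BT$ and $1\in\mathcal H(BT)$.

## 6. Torus localization

We use the following facts about the fixed substack $F$, called the reparametrized homotopy fixed stack in [A1, Appendices A, B]. See also [GP, CKL].

- It is a closed invariant substack of $X$, on which the action becomes trivial after an isogeny $T'\to T$.
- At a geometric point $x$ outside $F$, the image of $\operatorname{Aut}_{[X/T]}(x)\to T$ is a proper subgroup.
- Decompose the obstruction theory by $T'$-weights as $E|_F=E^{\rm fix}\oplus E^{\rm mov}$. Then $E^{\rm fix}\to\mathbb L_F$ is a perfect obstruction theory.

The decomposition is $T$-equivariant, since $\ker(T'\to T)$ acts trivially on the pullback of any complex from $[F/T]$ to $[F/T']$, and hence on its summands. Put $N^{\rm vir}=(E^{\rm mov})^\vee$. In this section every space stands for its quotient by $T$.

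As in [A1], we define the inverse Euler class through the cone
$$N=\operatorname{Spec}\operatorname{Sym}h^0(E^{\rm mov})=\ker(F\xrightarrow{0}\mathfrak E^{\rm mov}).$$
Let
$$\mathfrak W'=\{b''\in\mathfrak E^{\rm mov},\ s\in\mathbb A^1,\ \text{with an isomorphism }0\cong sb''\}.$$
Then $\mathfrak W'_{s\ne0}=F\times\mathbb G_m$ and $\mathfrak W'_{s=0}=N\times_F\mathfrak E^{\rm mov}$. Let $r$ denote the projection that forgets the factor $\mathfrak E^{\rm mov}$. We obtain an elementary operation
$$\Theta=(r^*)^{-1}\lambda_s\,\mathrm{pr}^*:\ F\rightsquigarrow N.$$

Every proper subgroup of $T$ is killed by a nontrivial character. So Theorem B applies to $F(\sigma)\subset X(\sigma)$, where $F(\sigma)=F\cap X(\sigma)$. It also applies to the zero section of $N|_{F(\sigma)}$. Indeed, the weights of $N$ are nonzero and $F$ has finite automorphism groups, so the stabilizer of a nonzero vector has dimension less than $\dim T$. Thus $i_*$ and $0_*$ are bijective after inverting $\mathcal Q$. Define
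$$\varepsilon(N^{\rm vir})=(0_*)^{-1}\Theta.$$

**Proof of Theorem C.** Apply Proposition 4.1 to $F\to X\to BT$. Here $\varphi$ is the inclusion $\mathfrak E^{\rm fix}\to\mathfrak E^{\rm fix}\times_F\mathfrak E^{\rm mov}$, and $\mathfrak K=N$. By invariance, $\sigma$ vanishes on $\mathfrak E^{\rm mov}$.

Write $b=(b',b'')$. Then $a\cong sb'$, and up to nilpotents $\mathfrak W$ is a closed substack of $\mathfrak E^{\rm fix}(\sigma)\times_F\mathfrak W'$. By (c), $a^*c_F=b'^*c_F$ on $s\ne0$. The proposition therefore gives
$$r^*\Theta c_F=\mathrm{sp}_i\,c_X\quad\text{on }N\times_X\mathfrak E_X(\sigma).$$
Apply $0^!_\sigma$. It commutes with the elementary operations $\Theta$ and $\mathrm{sp}_i$, and it absorbs $r^*$ by Lemma 5.1(2). We get, before any localization,
$$\Theta[F]^{\rm vir}_\sigma=\mathrm{sp}_i[X]^{\rm vir}_\sigma\quad\text{in }\mathcal H^T(N|_{F(\sigma)}).\tag{4}$$

Now invert $\mathcal Q$ and write $[X]^{\rm vir}_\sigma=i_*\beta$. Since $F\times\mathbb A^1$ is closed in $M_i$, (L1) and (L2) give $\mathrm{sp}_i\,i_*\beta=0_*\beta$. By (4), $\beta=\varepsilon(N^{\rm vir})[F]^{\rm vir}_\sigma$. This is the localization formula.

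Finally, suppose $N^{\rm vir}=[N_0\xrightarrow dN_1]$ globally. Let $\mathfrak V$ be the vector bundle stack $[(N_1\oplus N_0)/N_0]$ over $F\times\mathbb A^1$, where $N_0$ acts through $(d,s)$. Then $\mathfrak W'\subset\mathfrak V$ is defined by $sn_1-dn_0=0$.

Over $s\neq0$, the expression $sn_1-dn_0$ identifies $\mathfrak V$ with $N_1\times\mathbb G_m$, and $\mathfrak W'$ with the zero section. So for any class $\gamma$, the class $\mathrm{pr}^*\gamma$ pushes forward to the pullback of $e(N_1)\gamma$. Specializing to $\mathfrak V_{s=0}=N_0\times_F\mathfrak E^{\rm mov}$ gives
$$j_*\Theta\gamma=p^*e(N_1)\gamma,$$
where $j:N\to N_0$ is the inclusion and $p:N_0\to F$ the projection.

Also $j_*0_*=p^*e(N_0)$. By Theorem B for the zero section of $N_0$, this map is bijective after inverting $\mathcal Q$. Hence $e(N_0)$ is invertible and $\varepsilon(N^{\rm vir})=e(N_1)/e(N_0)$. ∎

## 7. Failure of excision

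It is classical that unbounded torsion can destroy the exactness of completion. We construct suitable torsion among the zero-cycles of an abelian surface.

### The field and the cycles

Fix elliptic curves $A$ and $C$ over $\mathbb Q$ that are not isogenous over $\overline{\mathbb Q}$. Then $\operatorname{Hom}(C,A)=0$ over every extension field. For $n\ge3$, put
$$L_n=\mathbb Q(A[2^n]),\qquad G_n=\operatorname{Gal}(L_n/\mathbb Q),\qquad B_n=\operatorname{Res}_{L_n/\mathbb Q}C_{L_n}.$$
Choose $P_n\in A(L_n)$ of exact order $2^n$. Define
$$k=\bigcup_m\mathbb Q(B_3\times\dots\times B_m),\qquad Y=(A\times C)_k.$$
The extension $k/\mathbb Q$ is regular. So $k_n=k\otimes L_n$ is a field in which $L_n$ is algebraically closed.

The generic point of $B_n$ gives a point $z_n\in C(k_n)$. Its conjugates $gz_n$ are the generic points of the factors of $(B_n)_{L_n}=C^{G_n}$. Let $K_n\subset k_n$ be generated over $L_n$ by the fields $\mathbb Q(B_m)$ for $m\ne n$, and by the coordinates of $gz_n$ for $g\ne1$. Then $k_n=K_n(C)$, with generic point $z_n$.

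Set
$$x_n=\operatorname{Norm}_{k_n/k}\big(([P_n]-[0])\times([z_n]-[0])\big)\in CH_0(Y).$$
Then $2^nx_n=0$. We have $\Omega_0(Y)=CH_0(Y)$ by [LM, Thm. 4.5.1], so we regard $x_n$ as a cobordism class. We also write $x_n$ for its image in $K_0(Y)$.

**Lemma 7.1.** There are homomorphisms $\theta_n:K_0(Y)\to\operatorname{Pic}(A_{K_n})$ such that:

1. $\theta_n(x_n)=-4([P_n]-[0])$, and $\theta_n(x_m)=0$ for $m\neq n$;
2. for each $y\in K_0(Y)$, we have $\theta_n(y)=0$ for all large $n$.

*Proof.* Let $K=K_n$, and let $\delta=\Delta-C\times0-0\times C$ be the usual projector onto $h^1(C)$. Define
$$\tau:CH_1((A\times C\times C)_K)\to\operatorname{Pic}(A_K),\qquad\tau(\gamma)=\mathrm{pr}_{1*}(\gamma\cdot\mathrm{pr}_{23}^*\delta).$$

Suppose $\gamma$ lies in the fibre of $\mathrm{pr}_3$ over a closed point $c$. Then $\gamma$ is a divisorial correspondence from $C$ to $A$ over $K(c)$, and $\tau(\gamma)$ is the norm of $\gamma_*([c]-[0])$. This vanishes because $\operatorname{Hom}(C,A)=0$. Such cycles generate the kernel of restriction to the generic fibre of $\mathrm{pr}_3$. So $\tau$ descends to
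$$CH_0((A\times C)_{K(C)})=CH_0(Y_{k_n}).$$

The map $\tau$ kills zero-cycles defined over $K$, since $\delta$ has degree zero on each curve $c\times C$. For $P\in A(K)$, the closure of $[P]\times[z_n]$ is $P\times\Delta$. Since $\deg(\delta\cdot\Delta)=-2$, we get $\tau([P]\times[z_n])=-2[P]$.

The Newton class $\nu=c_1^2-2c_2:K_0(Y)\to CH_0(Y)$ is additive and commutes with field extension. It sends the class of a closed point to twice that point. Put
$$\theta_n(y)=\tau(\nu(y)_{k_n}).$$

Every $y$ is defined over some $\mathbb Q(B_3\times\dots\times B_m)$, which lies in $K_n$ for $n>m$. This proves (2). For $m\neq n$, the cycle $x_m$ is defined over $\mathbb Q(B_m)\subset K_n$, so $\theta_n(x_m)=0$. Finally,
$$(x_n)_{k_n}=\sum_{g\in G_n}([gP_n]-[0])\times([gz_n]-[0]).$$
The terms with $g\ne1$ are defined over $K_n$. The term with $g=1$ gives the value in (1). ∎

### Proof of Theorem D

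Put $X=Y\times\mathbb A^1$, $Z=Y\times0$ and $U=X-Z$. By [KP, Cor. 3.8], the equivariant groups are the limits over the following approximations: $Z_i=Y\times\mathbb P^{i-1}$, the total space $X_i$ of $\mathcal O(2)$ on $Z_i$, and $U_i=X_i-Z_i$.

Let $\zeta=c_1\mathcal O(1)$, and let $[2](\zeta)=c_1\mathcal O(2)$ be the 2-series of the universal formal group law. Both $\Omega^T(Z)$ and $\Omega^T(X)$ are identified with the graded power series module $\Omega(Y)[[\zeta]]$. Pushforward is multiplication by $[2](\zeta)$, and
$$\Omega(U_i)=\Omega(Y)[\zeta]/(\zeta^i,[2](\zeta)).$$

Write $[2](\zeta)=\zeta(2-w)$. The series $w$ is homogeneous of degree zero and divisible by $\zeta$. Hence
$$\xi=\zeta\sum_{n\ge3}w^nx_n$$
is a well-defined homogeneous element of $\Omega^T(X)$. Each term $\zeta w^nx_n=\zeta(w^n-2^n)x_n$ is a multiple of $[2](\zeta)$. Modulo $\zeta^i$ there are only finitely many terms. So $\xi$ vanishes on every $U_i$, and thus in $\Omega^T(U)$.

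Suppose that $\xi=[2](\zeta)\eta$ for some $\eta$. Apply the natural map $\Omega(Y)\to K_0(Y)$ to the coefficients. The formal group law becomes $u+v-uv$, so $w$ becomes $\zeta$. If $\eta$ maps to $\sum y_j\zeta^j$, then
$$\sum_{j\geq3}x_j\zeta^j=(2-\zeta)\sum_{j\ge0}y_j\zeta^j.$$
Thus $y_{j-1}=2y_j-x_j$ for $j\ge3$. It follows that, for every $m\ge3$,
$$y_2=2^{m-2}y_m-\sum_{j=3}^m2^{j-3}x_j.$$

By Lemma 7.1(2), choose $n$ with $\theta_n(y_2)=0$. For every $m\ge n$, Lemma 7.1(1) gives
$$2^{m-2}\theta_n(y_m)=-2^{n-1}([P_n]-[0]).$$
The right side has order exactly $2$, so $\theta_n(y_m)$ has order exactly $2^{m-1}$. But the torsion subgroup of $\operatorname{Pic}(A_{K_n})$ is $A(K_n)_{\rm tors}=A(L_n)_{\rm tors}$, which is finite by the Mordell–Weil theorem. This is a contradiction. So $\xi$ does not come from $\Omega^T(Z)$. ∎

Khan and Ravi also leave open whether their natural surjection $\mathrm{MGL}^G_*\to\Omega^G_*$, from equivariant motivic bordism to the limit theory, is always bijective.

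**Corollary 7.2.** The map $\mathrm{MGL}^T_*(U)\to\Omega^T_*(U)$ is not injective.

*Proof.* Lift $\xi$ to $\mathrm{MGL}^T_*(X)$. The restriction of the lift to $U$ maps to zero in $\Omega^T_*(U)$. The theory $\mathrm{MGL}^T_*$ satisfies excision [KR, Thm. 8.5]. So if the restriction were zero, the lift would come from $Z$, and so would $\xi$. ∎
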